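\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BH}{\mathbb{H}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BHH}{\mathbb{H}^2\times\mathbb{R}}
\newcommand{\Si}{S^1_\infty\times\mathbb{R}}
\newcommand{\PI}{\partial_\infty}

\begin{document}

\title[Non-fillable Curves in $\BHH$]{Non-fillable Curves in $\BHH$:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coskunuzer proved that a butterfly curve in $\Si$ whose height is close enough
to $\pi$ bounds no minimal surface in $\BHH$, although it has no thin tail. We
reprove this by applying the second derivative test to two explicit functions.
The proof also gives an explicit threshold for the height.
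\end{abstract}

\maketitle

\section{Introduction}

The asymptotic Plateau problem in $\BHH$ is to decide which curves at infinity
are \emph{fillable}, that is, which of them bound a properly embedded minimal
surface. This note concerns \emph{finite} curves, those lying in the cylinder
$\Si$.

Graphs over $S^1_\infty$ are fillable \cite{NR}, and so are tall curves and
some butterfly-shaped curves with a short neck \cite{Co1,KM}. In the other
direction, Sa Earp and Toubiana \cite{ST} found that a thin tail obstructs
fillability. Coskunuzer showed that this is not the only obstruction.

\begin{thm}[\cite{Co2}]\label{introthm}
Some Jordan curves in $\Si$ are non-fillable and yet have no thin tail.
\end{thm}

His full result \cite[Theorem 3.3]{Co2} is that a butterfly curve whose neck has
height less than $m_0<\pi$ and width more than $\delta_0>0$ is non-fillable once
its total height is below some $M_0(m_0,\delta_0)>\pi$. We prove this statement
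(Theorem \ref{mainthm}) with
\[
M_0=\pi+10^{-9}\,\delta_0^2\cos^5(m_0/2).
\]

The proof in \cite{Co2} rests on three families of minimal surfaces. A foliation
by the surfaces spanning tall rectangles, together with their degeneration as
the height tends to $\pi$, pushes a filling surface towards infinity. Two
solutions of the asymptotic Dirichlet problem confine it vertically near the
neck. A truncated catenoid is then slid into it, and the boundary circles of the
catenoid must be kept outside the confining region throughout.

We keep Coskunuzer's idea that a filling surface would be too close to infinity
to span the neck, but we use none of these three families. The function
$\cos x\cos kt$ shows that the surface is close to infinity. A second function,
quadratic in its parameter, gives the contradiction at the neck. Its graph has
no boundary in $\BHH$, so the vertical confinement near the neck and the control
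of the boundary circles both drop out of the argument.

Two other debts should be recorded. The expression in Lemma \ref{testlem} is
Sa Earp's minimal surface operator for horizontal graphs \cite{Sa1,Sa2}. Our
first function is modelled on the parabolic catenoid $y=\cos t$ of
\cite{Da,Ha,Sa1}, which is the barrier used in \cite[Corollary 2.1]{ST} for
curves of height exactly $\pi$. We know of no earlier use of the second
function.

Section 2 fixes the conventions and proves the one lemma we need. Section 3
contains the proof of the theorem, and Section 4 some closing comments.

\section{Preliminaries}

For a surface $\Sigma$ in $\BHH$, let $\overline{\Sigma}$ be its closure in the
product compactification $\overline{\BH^2}\times[-\infty,\infty]$, and let
$\PI\Sigma$ be the part of $\overline\Sigma$ at infinity. Our surfaces have no
boundary and need not be connected.

\begin{defn}[Fillable Curves]
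A curve $\Gamma$ in $\Si$ is \emph{fillable} if $\Gamma=\PI\Sigma$ for a
complete, properly embedded minimal surface $\Sigma$.
\end{defn}

Properness is explicit in \cite{KM,ST}. In \cite{Co2} it is tacit, and is used
when first points of contact are taken; see also Section \ref{propersec}.

\begin{defn}[Thin Tails]
A subarc of $\Gamma$ is a \emph{thin tail} if it lies in an open horizontal slab
of height $\pi$, meets some vertical line $L\subset\Si$ while staying on one
side of it, and has both endpoints off $L$.
\end{defn}

\subsection{The Second Derivative Test}

We use the half-plane model
\[
\BHH=\{(x,y,t): y>0\},\qquad ds^2=\frac{dx^2+dy^2}{y^2}+dt^2 .
\]
The plane $\{y=0\}$ is then $\Si$ with one vertical line removed.

\begin{lem}\label{testlem}
Let $\Sigma$ be an immersed minimal surface and $g(x,t)$ a $C^2$ function. If
$y\le g$ on $\Sigma$, with equality at $p\in\Sigma$, then at $p$
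\begin{equation}\label{test}
(1+g_x^2)(g_{tt}+y)+(y^2+g_t^2)\,g_{xx}\ \ge\ 2g_xg_tg_{xt}.
\end{equation}
\end{lem}

\begin{proof}
Let $\nabla$ and $\Delta$ be the gradient and the Laplacian of $\Sigma$. A
minimal immersion is a harmonic map, which in our coordinates means
\[
y\Delta x=2\langle\nabla x,\nabla y\rangle,\qquad
y\Delta y=|\nabla y|^2-|\nabla x|^2,\qquad \Delta t=0 .
\]
In the orthonormal frame $(y\partial_x,y\partial_y,\partial_t)$, the ambient
gradients of $x,y,t$ are $(y,0,0)$, $(0,y,0)$, $(0,0,1)$. Since $g-y$ has a
minimum on $\Sigma$ at $p$, the vector $N=(yg_x,-y,g_t)$ is normal to $\Sigma$
there. Put $w=y^2/|N|^2>0$. Subtracting normal components, we find at $p$
\begin{gather*}
|\nabla x|^2=w(y^2+g_t^2),\qquad |\nabla y|^2=w(y^2g_x^2+g_t^2),\qquad
|\nabla t|^2=w(1+g_x^2),\\
\langle\nabla x,\nabla y\rangle=wy^2g_x,\qquad
\langle\nabla x,\nabla t\rangle=-wg_xg_t .
\end{gather*}
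In particular $g_x\Delta x-\Delta y=wy(1+g_x^2)$. Substitute these in
\[
0\le\Delta(g-y)=g_x\Delta x-\Delta y+g_{xx}|\nabla x|^2
+2g_{xt}\langle\nabla x,\nabla t\rangle+g_{tt}|\nabla t|^2
\]
and divide by $w$.
\end{proof}

\section{Non-fillable Finite Curves}

We begin with the curves introduced in \cite[Definition 3.1]{Co2}. Here
$\theta$ is the angular coordinate on $S^1_\infty$.

\begin{defn}[Butterfly Curves]
Let $0<m<\pi<M$ and $\delta>0$. Take smooth functions $u^-<u^+$ from $[0,\pi]$
to $[0,M]$, with $u^-=0$ and $u^+=M$ at both endpoints. Suppose that
\[
C\le u^-<u^+\le C+m\quad\text{on }[c,c+\delta]
\]
for some $c\in(0,\pi-\delta)$ and $C\in(0,M-m)$. The boundary of the region
$\{(\theta,t):0\le\theta\le\pi,\ u^-(\theta)\le t\le u^+(\theta)\}$ is an
\emph{$(m,\delta,M)$-butterfly curve}. Its part over $[c,c+\delta]$ is the
\emph{neck}.
\end{defn}

\begin{thm}\label{mainthm}
Given $0<m_0<\pi$ and $\delta_0>0$, set
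$M_0=\pi+10^{-9}\delta_0^2\cos^5(m_0/2)$. If $m<m_0$, $\delta>\delta_0$ and
$\pi<M<M_0$, then no $(m,\delta,M)$-butterfly curve is the asymptotic boundary
of a properly immersed minimal surface. In particular, all such curves are
non-fillable.
\end{thm}

\begin{proof}
Suppose that $\Gamma=\PI\Sigma$ for such a curve and such a surface. Put
$\gamma=\cos(m/2)\in(0,1)$. Since $\delta<\pi$, we have
\begin{equation}\label{small}
M-\pi<10^{-9}\delta^2\gamma^5<10^{-8}.
\end{equation}

Pass to the half-plane model by the M\"obius map with boundary values
$x=\tan(\theta/2-\pi/4)$. Then $|x|\le1$ on $\Gamma$. As $dx/d\theta\ge1/2$, the
neck lies over an $x$-interval $I$ of length at least $\delta/2$.

The set $K=\overline\Sigma=\Sigma\cup\Gamma$ is a compact subset of
$\{y\ge0\}\subset\BR^3$. Neither $x$ nor $t$ attains its maximum or minimum over
$K$ at a point of $\Sigma$: by the strong maximum principle, $K$ would then
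contain a whole totally geodesic plane $\{x=\mathrm{const}\}$ or
$\{t=\mathrm{const}\}$. Hence
\[
|x|\le 1\quad\text{and}\quad 0\le t\le M\qquad\text{on }K .
\]
We bound $\max_K y$ from above using the height of $\Gamma$, and from below
using its neck.

\medskip
\noindent\textbf{Step 1:} $\max_K y\le 2\sqrt{M-\pi}$.

\medskip
\noindent\emph{Proof of Step 1:} Translate vertically so that $|t|\le M/2$ on
$K$, and let $0<k<\pi/M$. Then $\cos x\cos kt>0$ on $K$. The function
$y/(\cos x\cos kt)$ vanishes on $\Gamma$, so it attains its maximum $a>0$ over
$K$ at a point $p\in\Sigma$. Lemma \ref{testlem} applies to
\[
g=a\cos x\cos kt .
\]
At $p$ we have $g_{tt}=-k^2y$, $g_{xx}=-y$ and $g_xg_tg_{xt}=yg_{xt}^2\ge0$.
Dividing \eqref{test} by $y$, and using $k<1$ and $\cos x>1/2$, we get
\[
(1-k^2)(1+a^2)\ \ge\ y^2+g_t^2
=a^2\cos^2x\,(\cos^2kt+k^2\sin^2kt)\ \ge\ k^2a^2/4 .
\]
Thus $a^2/(1+a^2)\le4(k^{-2}-1)$. Since $y\le a$ on $K$, letting
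$k\nearrow\pi/M$ gives
\[
\frac{y^2}{1+y^2}\le\frac{4(M^2-\pi^2)}{\pi^2}\le3(M-\pi)\qquad\text{on }K.
\]
As $3(M-\pi)<1/4$, this implies $y^2\le4(M-\pi)$, which is Step 1.

\medskip
\noindent\textbf{Step 2:} $\max_K y>\delta\gamma^{5/2}/12000$.

\medskip
\noindent\emph{Proof of Step 2:} Suppose not. Since $\Sigma$ accumulates on
$\Gamma$ over the midpoint of $I$, some point of $\Sigma$ has an $x$-coordinate
$x_0$ with $[x_0-\delta/5,x_0+\delta/5]\subset I$. Apply the isometry
\[
(x,y,t)\mapsto\big(15(x-x_0)/\delta,\ 15y/\delta,\ t-C-m/2\big),
\]
and put $\lambda=\sqrt\gamma/200$. In the new position:
\begin{enumerate}
\item[(i)] $\Sigma$ meets the plane $\{x=0\}$;
\item[(ii)] $|t|\le m/2$ on $\Gamma\cap\{|x|\le3\}$;
\item[(iii)] $|t|\le4$ and $y\le\lambda\gamma^2/4$ on $K$.
\end{enumerate}

Let $\phi(t)$ be the $C^2$ function which equals $\cos t-\gamma$ for
$|t|\le m/2$ and satisfies $\phi''=-\gamma$ for $|t|\ge m/2$. It is concave and
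vanishes at $\pm m/2$, so it is nonnegative exactly on $[-m/2,m/2]$. Writing
$\phi^+=\max\{\phi,0\}$, we have
\begin{equation}\label{ode}
\phi''+\phi^+=-\gamma .
\end{equation}
Since $|\phi''|\le1$ and $\phi'(0)=0$, we also have $|\phi'|\le4$ and
$-8\le\phi\le1-\gamma$ for $|t|\le4$. For $0\le s\le9$, define
\[
g^s(x,t)=\lambda\, r\,\big(r+\phi(t)\big),\qquad\text{where } r=s+x^2 .
\]

The continuous function $s\mapsto\max_K(y-g^s)$ is positive at $s=0$ by (i). It
is negative at $s=9$ by (iii), because $g^9\ge9\lambda$ on $K$. So for some
$s\in(0,9)$ the function $g=g^s$ satisfies $y\le g$ on $K$, with equality at
some point $p$. On $\Gamma$ we have $g>0=y$, since $\phi\ge0$ where $|x|\le3$ by
(ii), and $r>9$ elsewhere. Therefore $p\in\Sigma$, and \eqref{test} holds at $p$.

From now on everything is evaluated at $p$. The numbers $r$ and $r+\phi$ are
positive, and their product is $y/\lambda\le\gamma^2/4$. So one of them is at
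most $\gamma/2$, and in either case
\begin{equation}\label{key}
r+\phi\le\phi^++\gamma/2 .
\end{equation}
By \eqref{ode} and \eqref{key},
\[
g_{tt}+y=\lambda r\,(\phi''+r+\phi)\le-\lambda r\gamma/2 .
\]
The remaining terms of \eqref{test} cannot make up for this. Indeed \eqref{key}
gives $r+\phi\le1$, hence $x^2\le r\le9$ and $0<2r+\phi\le10$. Therefore
\begin{align*}
y^2+g_t^2&=\lambda^2r^2\big((r+\phi)^2+(\phi')^2\big)\le153\lambda^2r,\\
g_{xx}&=2\lambda(2r+\phi)+8\lambda x^2\le92\lambda,\\
g_xg_tg_{xt}&=4\lambda^3x^2(\phi')^2\,r\,(2r+\phi)\ge0 .
\end{align*}
Dividing \eqref{test} by $\lambda r$, we obtain
\[
\frac{\gamma}{2}\le153\cdot92\,\lambda^2=\frac{14076}{40000}\,\gamma ,
\]
which is false. This proves Step 2.

\medskip
The two steps give $M-\pi>\delta^2\gamma^5/24000^2>10^{-9}\delta^2\gamma^5$,
contrary to \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introthm}]
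There are $(1,1,M)$-butterfly curves for every $M>\pi$, and by Theorem
\ref{mainthm} they are non-fillable when $M$ is close to $\pi$. They have no
thin tail. Indeed, the graphs of $u^\pm$ cross every vertical line over
$(0,\pi)$, so the line $L$ of a thin tail would lie over $0$ or $\pi$. A subarc
meeting such a line, with endpoints off it, contains a whole vertical side of
the curve, and this side has length $M>\pi$.
\end{proof}

\begin{rmk}[More General Boundaries]
The functions $u^\pm$ play no role in the proof of Theorem \ref{mainthm}. It
applies to any closed set $\Gamma\subset[0,\pi]\times[0,M]$ whose part over
$[c,c+\delta]$ lies between the heights $C$ and $C+m$ and projects onto
$[c,c+\delta]$. Up to isometries of $\BHH$, this includes the modified curves of
\cite[Remark 3.4]{Co2}.
\end{rmk}

\section{Final Remarks}

\subsection{Properness}\label{propersec}
We used properness only to know that each point of $K\cap\{y>0\}$ lies on an
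open minimal disk contained in $K$. The same proof therefore excludes non-proper
surfaces whose closure is a minimal lamination. We make no claim about other
non-proper surfaces, to which the first contact argument of \cite{Co2} does not
apply either.

\subsection{The Size of the Threshold}
Some restriction on the height is needed, since there are fillable butterfly
curves with any neck height $m<\pi$ \cite{KM}. Our constants were chosen to keep
the arithmetic short, and we have not tried to optimize them.

\begin{question}
How does the best possible value of $M_0-\pi$ behave as $m_0\nearrow\pi$, or as
$\delta_0\searrow0$?
\end{question}

\end{document}
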